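\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\tth}{\tilde\theta}

\title{Parabolic $\beta$-numbers and the exact order of the density of caloric measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bortz, Egert, Ferris and Saari proved that surface measure $\sigma$ on a parabolic Lipschitz graph is absolutely continuous with respect to caloric measure $\omega$ exactly when the Jones square function is finite $\sigma$-a.e. We show that the square function determines the density of $\omega$ at every scale, whether it is finite or not. With $J(X,r)=\int_r^1\beta(X,s)^2\,ds/s$, and up to bounded errors,
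\[
\log\frac{\omega(\Delta(X,r))}{r^{n+1}}\approx -J(X,r)\quad\sigma\text{-a.e.},\qquad
\log\frac{\omega(\Delta(X,r))}{r^{n+1}}\approx J(X,r)\quad\omega\text{-a.e.}
\]
The errors have exponential tails. One half of each estimate holds in every open set with time-symmetric Ahlfors regular boundary, without connectivity assumptions. For graphs with small Lipschitz constant we find the asymptotically sharp constant, and with it the dimension of caloric measure above a Weierstrass graph to leading order.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We fix $n\ge2$ and write points of space-time as
\[
X=(x_0,x,t)=(x_0,z)\in\R\times\R^{n-1}\times\R=\R^{n+1}.
\]
All distances refer to the parabolic norm $\|X\|=\max(|(x_0,x)|,|t|^{1/2})$, whose balls are denoted by $Q(X,r)$. Given an open set $\Omega$, let $\Sigma=\partial\Omega$ and $\Delta(X,r)=\Sigma\cap Q(X,r)$. Let $\sigma$ be the restriction to $\Sigma$ of the $(n+1)$-dimensional parabolic Hausdorff measure.

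\begin{definition}
The set $\Sigma$ is \emph{time-symmetric ADR} with constant $M$ if for all $X\in\Sigma$ and $r>0$ the parts of $\Delta(X,r)$ before and after the time of $X$ both have measure between $r^{n+1}/M$ and $Mr^{n+1}$.
\end{definition}

The basic example is the graph domain $\Omega_f=\{x_0>f(z)\}$ of a function that is $L$-Lipschitz for the parabolic distance. The $\beta$-numbers and the truncated Jones square function are
\[
\beta(X,r)^2=\inf_\Pi\frac1{r^{n+1}}\int_{\Delta(X,r)}\frac{\dist(Y,\Pi)^2}{r^2}\,d\sigma(Y),\qquad
J(X,r)=\int_r^1\beta(X,s)^2\frac{ds}s,
\]
where $\Pi$ runs over the hyperplanes that contain a line in the time direction.

Fix $X_0\in\Sigma$ and put $\Delta_0=\Delta(X_0,1)$. Let $\omega$ be the caloric measure with a pole outside $Q(X_0,4)$. We assume that it charges $\Delta(X_0,2)$ and normalize it so that $\omega(\Delta(X_0,2))=1$. Its density at scale $r$ is
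\[
\Theta(X,r)=r^{-n-1}\omega(\Delta(X,r)).
\]
In the main result, ``for some $r$'' means for some $r\in(0,1]$.

\begin{theorem}\label{main}
Let $\Sigma$ be time-symmetric ADR with constant $M$. There are $c,C>0$, depending only on $n$ and $M$, such that the following holds for all $\lambda>0$.
\begin{itemize}
\item[(a)] With no further assumption on $\Omega$,
\begin{align*}
\sigma\{X\in\Delta_0:\ \Theta(X,r)>e^{\lambda-cJ(X,r)}\text{ for some }r\}&\le Ce^{-c\lambda},\\
\omega\{X\in\Delta_0:\ \Theta(X,r)<e^{cJ(X,r)-\lambda}\text{ for some }r\}&\le Ce^{-c\lambda}.
\end{align*}
\item[(b)] Suppose in addition that each $Q(X,r)$ with $X\in\Sigma$ contains a ball of radius $r/M$ in $\Omega$ and another in $\R^{n+1}\setminus\Omega$. Suppose also that $\omega(\Delta(X,2r))\le M\omega(\Delta(X,r))$ for $X\in\Delta(X_0,2)$ and $r\le2$. Then
\[
(\sigma+\omega)\{X\in\Delta_0:\ |\log\Theta(X,r)|>CJ(X,r)+\lambda\text{ for some }r\}\le Ce^{-c\lambda}.
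\]
\end{itemize}
\end{theorem}

In a graph domain the hypotheses of (b) hold, with $M=M(n,L)$, when the pole is a time-forward corkscrew point of a large ball about $X_0$. Moreover, two caloric measures are comparable on compact subsets of $\Sigma$ that precede both poles. For these facts see \cite{FSY,HL,Ny}. Letting $\lambda\to\infty$ we obtain the following.

\begin{corollary}\label{graph}
Let $f$ be parabolic $L$-Lipschitz and let $\omega$ be a caloric measure of $\Omega_f$. There are $c,C>0$, depending only on $n$ and $L$, such that on the part of $\Sigma$ preceding the pole, and for all $r\le1$,
\begin{align*}
e^{-CJ(X,r)}\lesssim_X\frac{\omega(\Delta(X,r))}{r^{n+1}}&\lesssim_X e^{-cJ(X,r)}&&\text{for $\sigma$-a.e. }X,\\
e^{cJ(X,r)}\lesssim_X\frac{\omega(\Delta(X,r))}{r^{n+1}}&\lesssim_X e^{CJ(X,r)}&&\text{for $\omega$-a.e. }X.
\end{align*}
In particular, for $\omega$-a.e.\ $X$,
\[
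n+1-\liminf_{r\to0}\frac{\log\omega(\Delta(X,r))}{\log r}\approx\limsup_{r\to0}\frac{J(X,r)}{\log(1/r)},
\]
and the same holds with $\liminf$ and $\limsup$ interchanged.
\end{corollary}

The main theorem of \cite{BEFS} states, for graphs, that $\sigma\ll\omega$ if and only if $J(X,0)<\infty$ for $\sigma$-a.e.\ $X$, and that this amounts to a covering by regular Lipschitz graphs. The first equivalence is what remains of the first estimate in Corollary \ref{graph} if one only asks whether its terms tend to zero. The second theorem of \cite{BEFS} says that $\omega\ll\sigma$ if $J(X,0)<\infty$ for $\omega$-a.e.\ $X$. The second estimate gives this together with its converse: the singular part of $\omega$ is its restriction to $\{J(\cdot,0)=\infty\}$. Integration in $\lambda$ also gives, under the hypotheses of (b), the entropy estimates
\[
1+\int_{\Delta_0}|\log\Theta(X,r)|\,d\nu\approx1+\int_{\Delta_0}J(X,r)\,d\nu,\qquad\nu\in\{\sigma,\omega\},
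\]
uniformly in $r$.

To obtain sharp constants one has to normalize the square function. Let $\cD=(-\partial_t-\Delta_x)^{1/2}$, an operator with symbol of modulus $(|\xi|^4+\tau^2)^{1/4}$. Let $P_s$ be convolution on $\R^n$ with the centered Gaussian of variance $s^2$ in each $x_i$ and $s^4$ in $t$, and let $D=(s\nabla_x,\sqrt2s^2\partial_t)$. For $X=(f(z),z)$ set
\[
V(X,r)=\int_r^1|DP_s\cD f(z)|^2\frac{ds}s .
\]
The normalization is such that $\int_0^\infty\|DP_sg\|_2^2\,ds/s=\frac12\|g\|_2^2$. The kernel of $DP_1\cD$ is $O((1+\|z\|)^{-n-3})$, so $V$ is defined for every parabolic Lipschitz $f$.

\begin{theorem}\label{sharp}
For every $\eps>0$ there are $L_0,c,C>0$, depending only on $n$ and $\eps$, with the following property. If $f$ is parabolic $L$-Lipschitz with $L\le L_0$, and the pole is a corkscrew point as above, then for all $\lambda>0$
\begin{align*}
\sigma\{X\in\Delta_0:\ |\log\Theta(X,r)+V(X,r)|>\eps V(X,r)+\lambda\text{ for some }r\}&\le Ce^{-c\lambda},\\
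\omega\{X\in\Delta_0:\ |\log\Theta(X,r)-V(X,r)|>\eps V(X,r)+\lambda\text{ for some }r\}&\le Ce^{-c\lambda}.
\end{align*}
\end{theorem}

\begin{corollary}\label{weier}
Let $f(x,t)=\alpha\sum_{m\ge0}2^{-m}\cos(4^mt)$. At $\omega$-almost every point, the upper and lower parabolic local dimensions of $\omega$ are both
\[
n+1-\frac{\alpha^2}{4\log2}+o(\alpha^2)\qquad(\alpha\to0).
\]
\end{corollary}

Let us place these results in context. Dahlberg's theorem \cite{Da} on Lipschitz domains has no literal parabolic analogue, as Kaufman and Wu \cite{KW} showed with a graph of Weierstrass type. Sufficient conditions for absolute continuity were found by Lewis and Silver \cite{LS} and by Lewis and Murray \cite{LM}. Bortz, Hofmann, Martell and Nystr\"om proved that the (weak) $A_\infty$ property forces a Carleson estimate for $\beta^2$, first for graphs \cite{BHMN1} and then for time-symmetric ADR boundaries with interior corkscrews \cite{BHMN2}. The qualitative theory for graphs is due to \cite{BEFS}, and the relation between finiteness of $J$ and rectifiability has since been studied for general sets and measures \cite{BGHH,Ko}. These works concern the regime where $J$ is finite. To my knowledge, no rate in the divergent regime was known.

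The closest elliptic results that I know are due to Azzam. He estimated the logarithmic integral of the Poisson kernel by sums of $\beta$-numbers \cite{Az1}, and proved a dimension drop on uniformly non-flat Ahlfors regular boundaries \cite{Az2}. The use of martingales and square functions for the fine size of harmonic measure goes back to Makarov \cite{Ma} and Bishop and Jones \cite{BJ}; see \cite{FKP} for weights.

Our proofs borrow several ideas. The integration by parts in Lemma \ref{sf} and the use of level sets of the Green function as graphs come from \cite{BHMN1}. The stopping time and the Marcinkiewicz estimates in Section \ref{s:sheet} follow David and Semmes \cite{DS}. Hellinger sums go back to Kakutani \cite{Ka}, and Lemma \ref{lln} is a variant of the inequality of Chang, Wilson and Wolff \cite{CWW}. What makes the estimates hold along almost every path, and for both measures at once, is a renewal argument. It reduces each inequality to an event of positive probability in a single cube.

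Section \ref{s:prel} contains standard estimates and the renewal argument, and Section \ref{s:sheet} a geometric lemma that serves in both directions. Parts (a) and (b) of Theorem \ref{main} are proved in Sections \ref{s:a} and \ref{s:b}. Theorem \ref{sharp} and the examples occupy Section \ref{s:sharp}.

\section{Preliminaries}\label{s:prel}

\subsection{Notation and standard estimates}
Implicit constants depend on $n$ and $M$ unless stated otherwise. We write $\delta(Y)=\dist(Y,\Sigma)$, $\nabla$ for the spatial gradient, and $B(z,r)$ for parabolic balls in $\R^n$. Centers off $\Sigma$ are allowed in $\beta$. We use freely that $\beta\lesssim1$, and that $\beta(X,r)\lesssim(r'/r)^C\beta(X',r')$ if $Q(X,r)\subset Q(X',r')$.

An ADR measure cannot concentrate near a time-independent affine subspace of codimension two. Consequently, if $d$ and $d'$ are suitably oriented signed distances to two admissible planes, then
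\begin{equation}\label{planes}
\sup_{Q(X,r)}|d-d'|\lesssim\Big(\fint_{\Delta(X,r)}(d^2+d'^2)\,d\sigma\Big)^{1/2},\qquad X\in\Sigma.
\end{equation}
If $d$ belongs to an optimal plane for $\beta(X,4r)$, telescoping gives
\begin{equation}\label{chain}
|d(Z)|\lesssim\sum_{j\ge0}2^{-j}r\,\beta(Z,2^{3-j}r),\qquad Z\in\Delta(X,2r).
\end{equation}

Let $u$ be the Green function with the pole and normalization of $\omega$, extended by zero outside $\Omega$. \emph{From now on we reverse time.} Thus, away from the pole, $u\ge0$ is continuous, caloric in $\Omega$, and satisfies $(\Delta-\partial_t)u=\omega$.

We need two facts about time-symmetric ADR boundaries; see \cite{GH,BHMN2}. First, there is $\gamma\in(0,1/10)$ such that a caloric or adjoint caloric function $w$ in $\Omega\cap Q(X,2r)$ that vanishes continuously on $\Delta(X,2r)$ satisfies
\begin{equation}\label{holder}
|w(Y)|\lesssim(\delta(Y)/r)^\gamma\fint_{Q(X,2r)}|w|1_\Omega,\qquad Y\in\Omega\cap Q(X,r).
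\end{equation}
Second, there is $C_1$ such that, if $X\in\Sigma$ and the pole is outside $Q(X,C_1r)$,
\begin{equation}\label{cfms}
r^{-n}\omega(\Delta(X,r/2))\lesssim\sup_{Q(X,r)}u\lesssim r^{-n}\omega(\Delta(X,C_1r)).
\end{equation}
The first inequality comes from testing the equation for $u$. The second comes from Bourgain's lower bound for caloric measure and the maximum principle.

\subsection{Dyadic cubes and Hellinger sums}
We use dyadic cubes on $\Sigma$ \cite{Ch}. A cube $I$ has diameter at most its side $\ell(I)\in2^{\mathbb Z}$ and contains $\Delta(X_I,c\ell(I))$. Fix a cube $I_0$ of small fixed side that meets $\Delta(X_0,3/2)$ and has $\omega(I_0)>0$. Let $I_k(X)$ be its descendant of generation $k$ containing $X$. Given numbers $c_I$, we write $\mathbf Sc$ for the sequence of functions $\sum_{j\le k}c_{I_j(X)}$.

For two such sequences and $\nu\in\{\sigma,\omega\}$, we write $A\preceq_\nu B$ if there is $C$ with
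\[
\nu\{X\in I_0:\ A_k(X)>C(B_k(X)+\lambda)\text{ for some }k\}\le Ce^{-\lambda}\nu(I_0)\qquad(\lambda>0).
\]
This relation is transitive. We omit $\nu$ if it holds for both measures.

Put $a_I=\beta(X_I,4\ell(I))^2$. Then
\begin{equation}\label{aJ}
1+\sum_{I\subset I'\subset I_0}a_{I'}\approx1+J(X,\ell(I))\qquad\text{if }\dist(X,I)\le\ell(I).
\end{equation}
Next let $\theta_I=\omega(I)/\sigma(I)$ and $\theta_k=\theta_{I_k(X)}$, and define
\[
\eta_I=\sum_{I'\text{ child of }I}\frac{\sigma(I')}{\sigma(I)}\Big(\sqrt{\theta_{I'}/\theta_I}-1\Big)^2\in[0,2).
\]
If $\theta_I=0$, we set $\eta_I=1$ and read $0/0$ as $1$.

\begin{lemma}\label{hell}
We have $\mathbf S\eta\preceq_\sigma-\log(\theta_k/\theta_0)$ and $\mathbf S\eta\preceq_\omega\log(\theta_k/\theta_0)$.
\end{lemma}

\begin{proof}
If $\theta_I>0$, the $\sigma$-mean of $(\theta_{I'}/\theta_I)^{1/2}$ over the children of $I$ is $1-\eta_I/2$. So is the $\omega$-mean of $(\theta_{I'}/\theta_I)^{-1/2}$. Hence
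\[
(\theta_k/\theta_0)^{\pm1/2}\prod_{j<k}(1-\eta_{I_j}/2)^{-1}
\]
is a nonnegative martingale, for $\sigma$ with the upper sign and for $\omega$ with the lower sign. Apply the maximal inequality.
\end{proof}

\subsection{The renewal argument}
Suppose that each cube $I$ comes with a disjoint family $\cS(I)$ of proper subcubes. Starting from $I^0=I_0$, we obtain for each $X$ a finite or infinite chain of cubes $I^{i+1}\in\cS(I^i)$ containing $X$. Let $N_k(X)$ be the number of $i\ge1$ with $I^i\supset I_k(X)$.

\begin{lemma}\label{renew}
Let $c_I\ge0$ and $\eps,p>0$. Call $X\in I$ successful if it lies in no cube of $\cS(I)$, or lies in some $H\in\cS(I)$ with $\sum_{H\subsetneq I'\subset I}c_{I'}\ge\eps$. If the successful points of every $I$ have measure at least $p\nu(I)$, then $N\preceq_\nu\mathbf Sc$.
\end{lemma}

\begin{proof}
By hypothesis,
\[
\sum_{H\in\cS(I)}\nu(H)\exp\Big(-\eps^{-1}\sum_{H\subsetneq I'\subset I}c_{I'}\Big)\le(1-p/2)\nu(I).
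\]
So $(1-p/2)^{-i}\exp(-\eps^{-1}\sum_{I^i\subsetneq I'\subset I_0}c_{I'})$, set to zero when $I^i$ does not exist, is a supermartingale. Apply the maximal inequality.
\end{proof}

Given $c_I\ge\eta_I$, a number $\eps>0$ and a cube $I$, let $\cF(I)$ be the family of maximal $H\subset I$ for which
\[
\sum_{H\subset I'\subset I}c_{I'}>\eps\qquad\text{or}\qquad\theta_H/\theta_I\notin[1/2,2].
\]
The tree $\cT(I)$ consists of the subcubes of $I$ that are not contained in a cube of $\cF(I)$.

\begin{lemma}\label{comp}
Let $g_I\ge0$ be bounded. Suppose that for every $I$
\[
\sigma\Big\{X\in I:\ \sum_{X\in I'\in\cT(I)}g_{I'}\le A\Big\}\ge p\sigma(I),
\]
and that $\eps/p$ is smaller than a suitable absolute constant. Then $\mathbf Sg\preceq\mathbf Sc$.
\end{lemma}

\begin{proof}
Stop the process $(\theta_k/\theta_I)^{1/2}$ on $\cF(I)$, and let $\xi$ be its final value. By the computation in Lemma \ref{hell}, $\fint_I\xi\,d\sigma\ge1-\eps$ and $\fint_I\xi^2d\sigma=1$. Thus $\fint_I(\xi-1)^2d\sigma\le2\eps$, and the cubes of $\cF(I)$ with $\theta_H/\theta_I\notin[1/2,2]$ have total measure $\lesssim\eps\sigma(I)$.

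Remove these cubes from the set in the hypothesis. The remainder $G$ has $\sigma(G)\ge p\sigma(I)/2$. It consists of cubes of $\cF(I)$ with $\theta_H\ge\theta_I/2$ and of points that are never stopped. Hence $\omega(G)\ge p\,\omega(I)/4$.

Let $\cS(I)$ consist of the maximal $H\subset I$ with $\sum_{H\subset I'\subset I}g_{I'}>A+2\sup g$. All points of $G$ are successful, and $\mathbf Sg\lesssim N+1$. Lemma \ref{renew} applies.
\end{proof}

\section{Following the level sets of the Green function}\label{s:sheet}

Let $\cF$ be a disjoint family of cubes. Put $\rho=\ell(H)$ on $H\in\cF$, and $\rho=0$ on the rest of $\Sigma$. Let $C_2=4C_1+10$. A point $Y\in\Omega$ is \emph{blocked} if $\dist(Y,H)\le C_2\ell(H)$ for some $H\in\cF$. In this section $u$ may have been rescaled, moved by a translation and a spatial rotation, and multiplied by a constant. Let
\[
\cG=\{Y\in\Omega\cap Q(0,10):\ Y\text{ is not blocked},\ 1/2<|\nabla u(Y)|<2\}.
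\]

\begin{lemma}\label{sheet}
Given $M_1$, there are $\eps_1>0$ and $C_*$, depending on $n,M,M_1$, with the following property. Assume that
\begin{itemize}
\item[(i)] $|u-x_0|\le\eps_1$ in $Q(0,10)\cap\{x_0>\eps_1\}$, and $\rho\le\eps_1$;
\item[(ii)] $u\le M_1\delta(Y)$ in $Q(Y,\delta(Y)/2)$ for each $Y\in\cG$;
\item[(iii)] $\int_\cG\delta|\nabla^2u|^2\le\eps_1$.
\end{itemize}
Then the points $X\in\Delta(0,C_*)$ that satisfy
\begin{equation}\label{good}
J(X,\rho(X))\le C_*\qquad\text{and}\qquad\sup_{Q(X,C_*r)}u\ge r\quad\text{for }\rho(X)<r<1
\end{equation}
form a set of $\sigma$-measure at least $1/C_*$.
\end{lemma}

\begin{proof}
Constants in this proof may depend on $M_1$.

\emph{Step 1: Coordinates.} For $z\in B(0,2)$ descend vertically from $(2,z)$. Stop at the first point $Y_z$ that lies on $\Sigma$, or has $|\nabla u-e_0|\ge1/10$, or has $\dist(Y_z,H)\le2C_2\ell(H)$ for some $H\in\cF$. Let $\tau(z)=u(Y_z)$. By (i), $\tau$ is uniformly small if $\eps_1$ is small.

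Let $Y\in\Omega$ lie on one of these segments. By (ii) and interior estimates, a ball $Q(Y,c\delta(Y))$ lies in $\cG$, and $|\nabla u-e_0|<1/5$ on it. Since $u\ge0$, it follows that $u(Y)\approx\delta(Y)$. We can therefore solve $u(\psi(r,z),z)=r$ on the union $\mathcal R$ of the boxes
\[
\{|r-r'|<c_1r',\ \|z-z'\|<c_1r'\},\qquad z'\in B(0,2),\quad\tau(z')\le r'\le1,\quad r'>0 .
\]
For small $c_1$ the local solutions agree, because they agree near $r=1$ and are continued downwards along the segments.

Let $e(r,z)^2$ be the mean of $r^2|\nabla^2u|^2$ over $Q((\psi(r,z),z),c_2r)$, where $c_2$ is so small that these balls lie in $\cG$. By (iii),
\begin{equation}\label{en}
\int_{\mathcal R}e^2\,\frac{dr\,dz}r\lesssim\eps_1.
\end{equation}
Put $p=\nabla_x\psi$ and $k=|\nabla u|^2/\partial_0u$. The pair $(p,k)$ determines $\nabla u$ and equals $(0,1)$ when $\nabla u=e_0$. The chain rule and the heat equation give
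\begin{equation}\label{hodo}
k\psi_r=1+|p|^2,\qquad p_r=\nabla_x\psi_r,\qquad k_r=\dv_xp-\psi_t .
\end{equation}
By interior estimates, $r\psi_t$ is $O(e)$, and so are all derivatives of $p,k,\psi_r$ of positive order formed with $r\partial_r$, $r\nabla_x$ and $r^2\partial_t$.

\emph{Step 2: The gradient rarely causes a stop.} Let $q=(p-rp_r,\ k-rk_r-\frac12r^2\psi_{rt})$. Then $q=(p,k)+O(e)$, and \eqref{hodo} yields
\[
q_r=\big(-\nabla_x(r\psi_{rr}),\ -\dv_x(rp_r)-\tfrac12r\,\partial_t(r\psi_{rr})\big)=\dv_xF+r\partial_tF',
\]
where $F$, $F'$ and their scale-invariant derivatives are $O(e)$.

Take a smooth partition of unity $\{\chi_W\}$ in the variables $(r,z)$, adapted to Whitney boxes $W$ of side $\ell(W)\approx c_3r$, where $c_3\ll c_1,c_2$. For each $W$ whose support meets $\{\tau(z)\le r\le1\}$ put
\[
\varphi_W(z)=\int\big(\dv_x(\chi_WF)+r\partial_t(\chi_WF')\big)\,dr .
\]
This is a smooth bump at scale $\ell(W)$ with mean zero. Its size is $\lesssim e_W$, the value of $e$ at the center of $W$. Let $S^2=\sum_We_W^21_{\pi(\operatorname{supp}\chi_W)}$, where $\pi$ denotes projection to the variable $z$, and let $\varphi^*=\sup_r|\sum_{\ell(W)\ge r}\varphi_W|$. Almost orthogonality and \eqref{en} give
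\[
\|\varphi^*\|_2^2+\|S\|_2^2\lesssim\sum_We_W^2\ell(W)^{n+1}\lesssim\eps_1.
\]
If $\tau(z)>0$, integration of $q_r$ over $(\tau(z),1)$ shows that
\[
|(p,k)(\tau(z),z)-(0,1)|\lesssim\varphi^*(z)+S(z)+\eps_1.
\]
Hence the points $z$ with $\tau(z)>0$ and $|\nabla u(Y_z)-e_0|\ge1/10$ have measure $\lesssim\eps_1$.

\emph{Step 3: The $\beta$-numbers.} Put $\tau_*(z)=\inf_{z'}(\tau(z')+\|z-z'\|/c_3)$, so that $\tau_*\le\tau$. The region $\{\tau_*<r\le1\}$ lies in $\mathcal R$. The function $g(z)=\psi(\tau_*(z),z)$, defined as a limit where $\tau_*=0$, is parabolic Lipschitz on $B(0,2)$. Let $\beta_g(z,r)^2$ be the infimum of $\fint_{B(z,r)}|g-l|^2/r^2$ over affine functions $l$ of $x$.

If $\tau_*(z)<r<1/4$ and $\|z'-z\|<c_3r$, then $\tau_*(z')<2r$. Integration by parts in the first variable gives
\[
g(z')=\psi(4r,z')-4r\psi_r(4r,z')+O\Big(\tau_*(z')+\int_{\tau_*(z')}^{4r}e(r',z')\,dr'\Big).
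\]
On $B(z,c_3r)$, the main term is within $Cr\,e(4r,z)$ of an affine function of $x$. Fubini's theorem, Hardy's inequality and \eqref{en} now yield
\begin{equation}\label{bg}
\int_{B(0,1)}\int_{\tau_*(z)}^{1/4}\beta_g(z,c_3r)^2\frac{dr}r\,dz\lesssim1 .
\end{equation}

For $Y=(y_0,y)\in\Sigma$ put $h(Y)=|y_0-g(y)|$. If $l$ has bounded slope, then
\[
|y_0-l(y)|\lesssim h(Y)+\fint_{B(y,h(Y))}|g-l|.
\]
By the upper ADR bound, the image of $\sigma$ under $Y\mapsto(h(Y),y)$ is a Carleson measure. So Carleson's embedding theorem gives, for $X_z=(g(z),z)$ and small $r$,
\[
\beta(X_z,r)^2\lesssim\beta_g(z,Cr)^2+r^{-n-1}\int_{\Delta(X_z,r)}(h/r)^2\,d\sigma .
\]
Since $h\lesssim r$ on $\Delta(X_z,r)$, the last term has bounded integral against $dz\,dr/r$. Together with \eqref{bg} this shows $\int_{B(0,1)}J(X_z,\tau(z))\,dz\lesssim1$.

\emph{Step 4: Conclusion.} By Steps 2 and 3, on half of $B(0,1)$ we have $J(X_z,\tau(z))\lesssim1$ and the stop is not caused by the gradient. Take such a point $z$. If $\tau(z)=0$, then $Y_z=X_z$ lies on $\Sigma$ and satisfies \eqref{good}. Otherwise there is $H\in\cF$ with
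\[
\|X_z-Y_z\|\lesssim\tau(z)\approx\delta(Y_z)\le\dist(Y_z,H)\lesssim\ell(H),
\]
and then every point of $H$ satisfies \eqref{good}. In this case $z$ lies in a ball of radius $C\ell(H)$ about $\pi(X_H)$. Since $|\pi(A)|\lesssim\sigma(A)$ for $A\subset\Sigma$, the lemma follows.
\end{proof}

\section{The density controls the beta numbers}\label{s:a}

\subsection{A square function estimate}
Let $U_I$ be the set of $Y\in\Omega$ with $\ell(I)\le\delta(Y)<2\ell(I)$ and $\dist(Y,I)<2\ell(I)$. Put
\[
h_I=\min\Big(1,\ \theta_I^{-3}\ell(I)^{-n-1}\int_{U_I}u|\nabla^2u|^2\Big),
\]
with $h_I=0$ if $\theta_I=0$.

\begin{lemma}\label{sf}
We have $\mathbf Sh\preceq\mathbf S\eta$.
\end{lemma}

\begin{proof}
Fix $I$ with $\theta_I>0$, and let $r$ be a small fixed multiple of $\ell(I)$. By the weak $(1,1)$ inequality and \eqref{cfms}, there is a set $F\subset\Delta(X_I,r)$ with $\sigma(F)\gtrsim\sigma(I)$ such that $u\lesssim\theta_I\dist(\cdot,F)$ in $Q(X_I,8r)$. With $w=|\nabla u|^2$, the heat equation gives in $\Omega$
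\[
2u|\nabla^2u|^2+4uu_t^2=\dv(u\nabla w-w\nabla u+4uu_t\nabla u)-3\partial_t(uw).
\]

We test this identity with the product of two cutoffs. The first equals one on $Q(X_I,2r)$ and is supported in $Q(X_I,3r)$. The second is smooth at scale $\delta$, equals one on $\{\dist(\cdot,F)\le4\delta,\ \delta\ge s\}$, and is supported in $\{\dist(\cdot,F)\le8\delta,\ \delta\ge s/2\}$. On the support, interior estimates bound the vector field by $C\theta_I^3$, and $uw$ by $C\theta_I^3\delta$.

The derivatives of the first cutoff therefore contribute $\lesssim\theta_I^3r^{n+1}$. Those of the second contribute at most $C\theta_I^3\sum\ell(W)^{n+1}$, summed over the Whitney cubes $W$ on which it is not constant. The cubes with $\delta\approx s$ give $\lesssim r^{n+1}$ in this sum. Each remaining cube is near a surface ball of comparable radius whose distance to $F$ is also comparable to $\ell(W)$. These balls have bounded overlap, so they too give $\lesssim r^{n+1}$. Letting $s\to0$,
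\[
\int_{\Omega\cap Q(X_I,2r)\cap\{\dist(\cdot,F)\le4\delta\}}u|\nabla^2u|^2\lesssim\theta_I^3\sigma(I).
\]

The region of integration contains $U_{I'}$ for each $I'$ that meets $F$ and has $\ell(I')\le r/4$. Form $\cT(I)$ with $c=\eta$. Then $\int_F\sum_{X\in I'\in\cT(I)}h_{I'}\,d\sigma\lesssim\sigma(I)$. By Chebyshev's inequality, Lemma \ref{comp} applies with $A$ and $p$ independent of $\eps$.
\end{proof}

\subsection{From the square function to the beta numbers}

\begin{lemma}\label{atoh}
We have $\mathbf Sa\preceq\mathbf S(h+\eta)$.
\end{lemma}

\begin{proof}
We verify the hypothesis of Lemma \ref{comp} with $c=h+\eta$. We first choose $N$ large, then $A$ and $p$ in terms of $N$, and finally $\eps$ small. Fix $I$ and let $\cF=\cF(I)$. If some $H\in\cF$ has $\ell(H)\ge2^{-2N}\ell(I)$, the points of $H$ suffice. So assume there is no such cube. Translate $X_I$ to the origin, rescale so that $\ell(I)=2^N$, and normalize $\theta_I=1$.

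Let $Y\in\Omega\cap Q(0,c2^N)$ be unblocked. Then the cubes of side comparable to $\delta(Y)$ that enter in \eqref{cfms} belong to $\cT(I)$, and so $u\lesssim\delta(Y)$ on $Q(Y,\delta(Y)/2)$. Moreover $Y\in U_{I'}$ for some $I'\in\cT(I)$. At blocked points, \eqref{cfms} gives $u\lesssim2^{-N}$. Since $\sum_{X\in I'\in\cT(I)}h_{I'}\le\eps$ for every $X$, we get
\begin{equation}\label{small}
\int_{Q(0,R)\cap\{\text{unblocked}\}}u|\nabla^2u|^2\lesssim\eps R^{n+1},\qquad1\le R\le c2^N.
\end{equation}
Also $\sup_{Q(0,2)}u\gtrsim1$ by \eqref{cfms}.

Along any sequence of such configurations with $N\to\infty$ and $\eps\to0$, a subsequence of the functions $u$ converges locally uniformly to a Lipschitz function $v\ge0$. It satisfies $v(0)=0$, $\sup_{Q(0,2)}v\gtrsim1$, and $\nabla^2v=0=v_t$ in $\{v>0\}$. Each component of $\{v>0\}$ is thus a half-space on which $v$ is affine. One of them has $|\nabla v|\approx1$ and its boundary meets $Q(0,2)$.

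Consequently, for large $N$ and small $\eps$, condition (i) of Lemma \ref{sheet} holds after a bounded translation, a rotation, and multiplication of $u$ by a constant comparable to one. Condition (ii) holds with $M_1=M_1(n,M)$. On $\cG$ we have $u\gtrsim\delta$, as in Step 1 of that lemma, so (iii) follows from \eqref{small}. The first half of \eqref{good} now bounds $\sum_{X\in I'\in\cT(I)}a_{I'}$ by $CN$ on a subset of $I$ of measure $\gtrsim2^{-N(n+1)}\sigma(I)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
Lemmas \ref{hell}, \ref{sf} and \ref{atoh} give
\[
\mathbf Sa\preceq_\sigma-\log(\theta_k/\theta_0),\qquad\mathbf Sa\preceq_\omega\log(\theta_k/\theta_0)
\]
on each of the boundedly many cubes $I_0$. It remains to pass from cubes to balls.

For the estimate in $\omega$, discard the cubes with $\omega(I_0)<e^{-\lambda/2}$. On the others use \eqref{aJ} and the bound $\Theta(X,r)\gtrsim\theta_k$, valid when $\ell(I_k)<r\lesssim\ell(I_k)$.

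For the estimate in $\sigma$, note that $\theta_0\lesssim1$. Suppose that $\Theta(X,r)>e^{\lambda-cJ(X,r)}$ with $\lambda$ large. Then $r$ is small, and some cube $I$ with $\dist(X,I)\le\ell(I)\approx r$ has $\theta_I\gtrsim\Theta(X,r)$. If $c$ is small, \eqref{aJ} shows that $I$ lies in the exceptional set of the dyadic estimate at level $\lambda-C$. The maximal such cubes have total measure $\lesssim e^{-\lambda}$, and $X$ lies in a fixed dilate of one of them.
\end{proof}

\section{The beta numbers control the density}\label{s:b}

We now assume the hypotheses of Theorem \ref{main}(b). By \eqref{cfms} and doubling,
\[
m(X,r):=\sup_{Q(X,r)}u\approx r\,\Theta(X,r).
\]
All radii in this section are at most a fixed multiple of $\ell(I_0)$.

\subsection{Improvement of linearity}
Let $d_r$ be the signed distance to an optimal plane for $\beta(X,4r)$.

\begin{lemma}\label{flat}
For each $\eps'>0$ there are $N'$ and $\eps''>0$ with the following property. If $\beta(X,N'r)\le\eps''$, then for one orientation of $d_r$ we have in $Q(X,2r)$
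\[
\{d_r>\eps'r\}\subset\Omega\subset\{d_r>-\eps'r\},\qquad\Big|\frac u{m(X,r)}-\frac{d_r^+}r\Big|\le\eps'.
\]
\end{lemma}

\begin{proof}
Argue by compactness, with $r=m(X,r)=1$, $N'\to\infty$ and $\eps''\to0$ rapidly. By the ADR condition, $\Sigma$ approaches a plane. By the corkscrew conditions, $\Omega$ converges to a half-space. By \eqref{holder} and doubling, $u$ converges locally uniformly to a nonzero, nonnegative caloric function in this half-space that vanishes on its boundary and has polynomial growth.

Its odd reflection is a polynomial $x_0v$. Regarding $|x_0|$ as the radial variable of $\R^3$, we see that $v$ is a nonnegative caloric polynomial in $n+2$ space variables. It is constant by Harnack's inequality.
\end{proof}

With this orientation, define
\begin{align*}
E(X,r)&=\frac1{m(X,r)}\inf_{c}\fint_{Q(X,r)}|u-cd_r|1_\Omega,\\
\hat\beta(X,r)^2&=\sum_{j\ge0}2^{-\gamma j}\fint_{\Delta(X,r)}\beta(Z,2^{-j}r)^2\,d\sigma(Z).
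\end{align*}

\begin{lemma}\label{decay}
There are $q\in(0,1)$, $N'$ and $\eps''>0$ such that $\beta(X,N'r)\le\eps''$ implies
\[
E(X,qr)\le\tfrac12E(X,r)+C\hat\beta(X,8r).
\]
\end{lemma}

\begin{proof}
Normalize $r=m(X,r)=1$, and write $E=E(X,1)$ and $\hat\beta=\hat\beta(X,8)$. By Lemma \ref{flat}, the optimal $c$ is close to one. Let $\chi$ be a cutoff equal to one on $Q(X,1)$ and supported in $Q(X,2)$. Write $u-cd_1=w_1+w_2$, where $w_1$ solves the Dirichlet problem in $\Omega$ with data $-c\chi d_1$.

Let $\omega_*^Y$ be the measures that represent this problem. By \eqref{cfms}, \eqref{holder} and the Gaussian bound for the Green function, $\omega_*^Y(\Delta(Z,s))\lesssim(s/\|Y-Z\|)^{n+\gamma}$. Hence $\mu=\int_{\Omega\cap Q(X,1)}\omega_*^Y\,dY$ satisfies $\mu(\Delta(Z,s))\lesssim s^{n+\gamma}$ for $s\le1$. By \eqref{chain} and the Cauchy--Schwarz inequality,
\[
\int_{\Omega\cap Q(X,1)}|w_1|\lesssim\int\chi|d_1|\,d\mu\lesssim\sum_{j\ge0}2^{-\gamma j}\int_{\Delta(X,4)}\beta(Z,2^{4-j})\,d\sigma(Z)\lesssim\hat\beta .
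\]
Here the term $j=0$ may be replaced by a constant multiple of $\beta(X,4)$, since only that plane enters at the top of the telescoping sum.

The function $w_2$ vanishes on $\Delta(X,1)$ and has $L^1$ norm $\lesssim E+\hat\beta$ in $\Omega\cap Q(X,1)$. We use \eqref{holder}, compactness, and the smoothness of caloric functions that vanish on a plane. They give a constant $|c'|\lesssim E+\hat\beta$ with
\[
|w_2-c'd_1|\le(Cq^2+o(1))(E+\hat\beta)\qquad\text{in }\Omega\cap Q(X,q),
\]
where $o(1)\to0$ as the flatness improves. Moreover $m(X,q)\ge q/2$ by Lemma \ref{flat}, and $|d_q-d_1|\lesssim_q\hat\beta$ on $Q(X,q)$ by \eqref{planes}. Therefore
\[
E(X,q)\le(Cq+o(1)/q)(E+\hat\beta)+C_q\hat\beta.
\]
Choose $q$, and then $N'$ and $\eps''$.
\end{proof}

\begin{lemma}\label{fub}
Let $\cF$ be the family of maximal $H\subset I$ with $\sum_{H\subset I'\subset I}a_{I'}>\eps$, where $\eps<1$, and define $\rho$ as in Section \ref{s:sheet}. If $r\le\ell(I)$, then
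\[
\int_{I\cap\Delta(X,r)}\int_{\min(\rho(Z),r)}^r\hat\beta(Z,s)^2\frac{ds}s\,d\sigma(Z)\lesssim\eps^cr^{n+1}.
\]
\end{lemma}

\begin{proof}
Let $\rho^*(Z')$ be the infimum of all $s\le r$ for which some $Z\in I$ has $\rho(Z)<s$ and $\|Z-Z'\|<s$. Points $Z'$ with no such $s$ do not contribute. Comparing with the cubes that contain $Z$, we get $\int_{\rho^*(Z')}^r\beta(Z',s)^2ds/s\lesssim\eps$. By Fubini's theorem, the left side is at most a constant times
\[
\sum_{j\ge0}2^{-\gamma j}\int_{\Delta(X,2r)}\int_{\rho^*(Z')}^r\beta(Z',2^{-j}s)^2\frac{ds}s\,d\sigma(Z').
\]
The inner integral is $\lesssim\min(1+j,2^{Cj}\eps)$. Summing in $j$ proves the claim.
\end{proof}

\subsection{The proof of Theorem \ref{main}(b)}
Let $\cS(I)$ consist of the maximal $H\subset I$ with $\theta_H/\theta_I\notin[1/A,A]$, where $A$ is large. By doubling, $|\log(\theta_k/\theta_0)|\lesssim_AN_k+1$, $\theta_0\approx1$, and $\Theta(X,\ell(I_k))\approx\theta_k$. So it suffices to apply Lemma \ref{renew} with $c=a$.

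Let $\cF$ and $\rho$ be as in Lemma \ref{fub}. We claim that there are $\eps,A,p$ such that the set
\[
G=\{X\in I:\ 1/A\le\theta_{I'}/\theta_I\le A\text{ whenever }X\in I'\subset I,\ \ell(I')\ge\rho(X)\}
\]
has $\sigma(G)\ge p\sigma(I)$. Its points are successful. It is a union of cubes of $\cF$ and of unstopped points, so also $\omega(G)\ge p\,\omega(I)/A$. The claim thus finishes the proof.

We choose $N$ large, then $\eps$ small, then $A$ large. If some $H\in\cF$ has $\ell(H)\ge2^{-2N}\ell(I)$, then $H\subset G$ by doubling. Otherwise rescale so that $\ell(I)=2^N$. Lemma \ref{flat} at $X_I$ gives condition (i) of Lemma \ref{sheet}, after a rigid motion and after dividing $u$ by a constant comparable to $m(X_I,1)$.

Let $Y\in\cG$, and let $Z\in\Delta(Y,2\delta(Y))$. Since $Y$ is not blocked, $\rho(Z)<\delta(Y)$. Hence $\beta(Z,s)\lesssim\eps^{1/2}$ for $\delta(Y)\le s\le\ell(I)$. By Lemma \ref{flat},
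\[
m(Z,4\delta(Y))\approx\delta(Y)|\nabla u(Y)|\approx\delta(Y).
\]
This gives (ii) with $M_1=M_1(n,M)$. Interior estimates give $\delta(Y)|\nabla^2u(Y)|\lesssim E(Z,s)$ for $4\delta(Y)\le s\le8\delta(Y)$. Thus
\[
\int_\cG\delta|\nabla^2u|^2\lesssim\int_{\Delta(0,C)}\int_{\rho(Z)}^CE(Z,s)^2\frac{ds}s\,d\sigma(Z).
\]
Lemma \ref{decay} applies at all scales in this integral. By Lemma \ref{flat}, $E(Z,s)\lesssim\eps'$ for $s\approx1$, where $\eps'$ is as small as we wish. Iterating Lemma \ref{decay} and using Lemma \ref{fub}, we bound the right side by $C(\eps'+\eps^c)$. So (iii) holds.

By the second half of \eqref{good} and doubling, the lower bound in the definition of $G$ holds on a set of measure $2p\sigma(I)$, where $p=p(N)$, provided that $A$ is large in terms of $N$. By the maximal inequality, the upper bound fails on a set of measure at most $\sigma(I)/A$. Take $A\ge1/p$. \qed

\section{The sharp constant}\label{s:sharp}

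Let $\Omega=\Omega_f$ with $L$ small, and identify $\Sigma$ with $\R^n$ by projection. Then $\sigma$ is comparable to $dz$. Since time has been reversed, now $\cD=(\partial_t-\Delta_x)^{1/2}$.

We replace $u$ by a limit of normalized Green functions whose corkscrew poles tend to infinity. By the comparison principle \cite{FSY,HL,Ny}, this changes $\omega$ on $\Delta(X_0,2)$ only by a bounded factor. The new measure is doubling on all balls. The previous sections apply to it at every location and scale, with constants depending only on $n$.

For a small $\kappa=\kappa(n)\in(0,\gamma)$ define
\[
b(z,s)^2=\sum_{i\ge0}2^{-\kappa i}\hat\beta(z,2^is)^2 .
\]
Directly from the definitions, $b\lesssim L$, and $b$ changes by a bounded factor if $s$ is doubled or $z$ is moved by $s$. Moreover, for $i\ge0$,
\begin{equation}\label{bprop}
b(z,2^is)^2\le2^{\kappa i}b(z,s)^2,\qquad\fint_{B(z,s)}b(z',2^{-i}s)^2dz'\lesssim2^{\gamma i}b(z,s)^2.
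\end{equation}
Iterating Lemma \ref{decay} from infinity gives $E\lesssim b$, if $\kappa$ is small in terms of $q$.

We also have
\begin{equation}\label{bJ}
\int_r^1b^2\frac{ds}s\preceq J(\cdot,r),
\end{equation}
where $\preceq$ is read along dyadic $r$. Indeed, the left side is $\lesssim1+\int_r^1\hat\beta^2ds/s$. By Lemma \ref{fub}, Chebyshev's inequality and Lemma \ref{comp}, this is $\preceq\mathbf S(a+\eta)$. Finally $\mathbf S\eta\preceq J$ by Lemma \ref{hell} and Theorem \ref{main}(b).

\subsection{Linearization}
Put $\tth(z,s)=P_s\omega(z)$ and $\mathbf B=D\log\tth$. By doubling, $\tth(z,s)\approx\Theta(z,s)$.

\begin{lemma}\label{lin}
The field $\mathbf B$ and its scale-invariant derivatives in $z$ are $O(b)$. For each $\eps>0$, if $L$ is small enough, then $|\mathbf B-DP_s\cD f|\le\eps b$.
\end{lemma}

\begin{proof}
Take $z=0$, $s=1$ and $f(0)=0$, and write $b=b(0,1)$. Let $c_Rd_R$ be the optimal affine function in $E(0,R)$. Normalize $u$ so that $c_1d_1=d:=x_0-l(x)$, where $l$ is affine with coefficients $O(L)$. Consecutive optimal functions differ by $\lesssim c_RR\,b(0,R)$ on $Q(0,2R)$. In particular $c_{2R}/c_R=1+O(L)$. By \eqref{planes} and \eqref{bprop}, for $R\ge1$,
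\begin{equation}\label{growth}
\fint_{Q(0,R)}|u-d|1_\Omega+\Big(\fint_{B(0,R)}|f-l|^2\Big)^{1/2}\lesssim R^{5/4}b .
\end{equation}

Let $\mathcal H=\Delta+\partial_t$ and $k_0=1+|\nabla l|^2$. The distribution $(\Delta-\partial_t)d^+$ is the measure $k_0\,dz$ on the graph of $l$. So for $\Phi\in C_c^\infty(Q(0,R))$,
\begin{equation}\label{green}
\int\Phi(f,z)\,d\omega-k_0\int\Phi(l,z)\,dz=\int_\Omega(u-d)\mathcal H\Phi+O\Big(\|\mathcal H\Phi\|_\infty\int_{B(0,R)}|f-l|^2\Big).
\end{equation}
Choosing $\Phi$ independent of $x_0$ near both graphs, we obtain
\begin{equation}\label{alpha}
\Big|\int\phi\,(d\omega-k_0\,dz)\Big|\lesssim R^Cb\,\|\phi\|_{C^2},\qquad\phi\in C_c^\infty(B(0,R)).
\end{equation}
This proves the first assertion and gives $\tth(0,1)=1+O(L)$. Since $s\partial_s\tth=D\cdot D\tth$, it also shows that $\tth$ changes by a factor $1+O(L)$ when $s$ is doubled.

Next we show that, for fixed $R$ and $\phi\in C_c^\infty(B(0,R))$,
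\begin{equation}\label{swap}
\int_{B(0,R)}|f-l|\,d\omega\lesssim_Rb,\qquad\int\phi\,(f-l)(d\omega-dz)=o(b)\quad(L\to0).
\end{equation}
Let $f_\varrho$ be an even, compactly supported mollification of $f$ at scale $\varrho$. Then $|f-f_\varrho|\lesssim\sum_{2^{-j}\le\varrho}2^{-j}\beta(\cdot,C2^{-j})$, and $\omega$ has density $\lesssim_R2^{CLj}$ at scale $2^{-j}$. So $f-f_\varrho$ has integral $\lesssim_R\varrho^{1/2}b$ in absolute value against both measures. On the other hand $\|f_\varrho-l\|_{C^2(B(0,R))}\lesssim_{R,\varrho}b$, and \eqref{alpha} applies to this part. This proves \eqref{swap}.

Let $\phi$ now be a component of the kernel for which $DP_1g(0)=\int\phi g$. It is a Schwartz function with mean zero. Its Poisson extension $\Psi=e^{-x_0\cD^*}\phi$ satisfies $\mathcal H\Psi=0$ for $x_0\ge0$. Its derivatives of parabolic order $j$ are $O((1+\|Y\|)^{-n-2-j})$. Extend $\Psi$ smoothly to $x_0<0$, and use \eqref{green} with $\Phi=\chi\Psi$. Here $\chi$ is a cutoff at scale $R$ that is independent of $x_0$ near $x_0=0$.

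The terms with derivatives of $\chi$ are $O(R^{-n-4})$ on $\Omega$, and $\chi\mathcal H\Psi=O_R(L)$ there. By \eqref{growth}, the right side of \eqref{green} is $O(R^{-3/4}b)+O_R(Lb)$. Its left side is
\[
\int\Phi(l,z)(d\omega-k_0\,dz)+\int\big(\Phi(f,z)-\Phi(l,z)\big)\,d\omega .
\]
For fixed $R$, by \eqref{alpha} and \eqref{swap}, this equals
\[
\int\chi\phi\,(d\omega-k_0\,dz)-\int\chi\,(\cD^*\phi)(f-l)\,dz+o(b).
\]
Removing $\chi$ costs $O(R^{-3/4}b)$, by \eqref{alpha} and \eqref{growth}. Finally $\int\phi\,dz=0$, and $\cD^*\phi$ annihilates $l$ because its Fourier transform vanishes to parabolic order two at the origin. Thus
\[
D\tth(0,1)=DP_1\cD f(0)+O(R^{-3/4}b)+o(b).
\]
Choose $R$ large and then $L$ small.
\end{proof}

\subsection{Sums of bumps with mean zero}
In this subsection $I$ runs over the parabolic dyadic cubes of $\R^n$ with $\ell(I)\le1$. We write $z_I$ for the center of $I$ and $b_I=b(z_I,\ell(I))$.

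\begin{lemma}\label{lln}
Let $\nu$ be $dz$ or $\omega$. Suppose that $\int\varphi_I\,d\nu=0$, and that $\varphi_I$ and its first scale-invariant derivatives are $O(b_Ie^{-c\|z-z_I\|/\ell(I)})$. Then for all $\eps,\lambda>0$
\[
\Big|\sum_{\ell(I)\ge r}\varphi_I(z)\Big|\le\eps\int_r^1b(z,s)^2\frac{ds}s+C_\eps(1+\lambda)\qquad(0<r\le1),
\]
for all $z$ in a given unit cube outside a subset of relative $\nu$-measure $2e^{-\lambda}$.
\end{lemma}

\begin{proof}
Let $F_k=\sum_{\ell(I)=2^{-k}}\varphi_I$, let $\mathbb E_j$ be the dyadic conditional expectations for $\nu$, and let $b_j(z)=b_I$ for $z\in I$ with $\ell(I)=2^{-j}$. For $j\ge k$, smoothness gives $|F_k-\mathbb E_jF_k|\lesssim2^{k-j}b_k$. For $j<k$, the vanishing means give, on a cube $I'$ of side $2^{-j}$,
\[
|\mathbb E_jF_k|\lesssim\frac1{\nu(I')}\sum_{\ell(I)=2^{-k}}b_I\,\nu(I)\,e^{-c\dist(z_I,\partial I')/\ell(I)}\lesssim2^{(j-k)/4}b_j .
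\]
The last step uses the Cauchy--Schwarz inequality and \eqref{bprop}. It also uses that the boundary layer has relative volume $\lesssim2^{j-k}$, and that the density of $\nu$ changes by a factor $\lesssim2^{CL(k-j)}$.

Hence $\mathcal M_j=\sum_k\mathbb E_jF_k$ is a martingale with $|\mathcal M_j-\sum_{k\le j}F_k|\lesssim1$ and $|\mathcal M_{j+1}-\mathcal M_j|\le Cb_j$. For $\mu>0$, both processes
\[
\exp\Big(\pm\mu(\mathcal M_j-\mathcal M_0)-C^2\mu^2\sum_{i<j}b_i^2\Big)
\]
are supermartingales. Take $\mu$ small and apply the maximal inequality.
\end{proof}

Call a function $G(z,s)$ \emph{$\nu$-negligible} if, for each $\eps>0$ and all sufficiently small $L$, the integral $\int_r^1G\,ds/s$ obeys the conclusion of Lemma \ref{lln}. Let $\{\chi_I\}$ be smooth partitions of unity adapted to the dyadic generations. Below, bounds on a field $F$ are meant to include its scale-invariant derivatives. There are three negligible expressions.

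\begin{itemize}
\item[(N1)] If $F=O(b)$, then $D\cdot F$ is $dz$-negligible. Take $\varphi_I=\int_{\ell(I)/2}^{\ell(I)}D\cdot(\chi_IF)\,ds/s$.
\item[(N2)] If $F=O(b)$, then $P_s[\tth^{-1}D\cdot(\tth F)]$ is $\omega$-negligible. Replace $F$ by $\chi_IF$ as before. The resulting bump has $\omega$-mean zero, because $\int P_sg\,d\omega=\int g\tth\,dz$.
\item[(N3)] If $F=O(b^2)$, then $D\cdot F$ is $\omega$-negligible. By \eqref{alpha}, the bump from (N1) has $\omega$-integral $O(b_I^3)\omega(I)$. Subtract a multiple $O(b_I^3)$ of $\chi_I$, and note that $b^3\lesssim Lb^2$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{sharp}]
Since $s\partial_sP_s=D\cdot DP_s$, we have
\[
s\partial_s\log\tth=|\mathbf B|^2+D\cdot\mathbf B,\qquad
s\partial_sP_s\log\tth=-P_s|\mathbf B|^2+2P_s[\tth^{-1}D\cdot(\tth\mathbf B)].
\]
The last terms are negligible for $dz$ and for $\omega$, by (N1) and (N2) respectively. Integrating the equation for $P_s$ from $0$ to $s$ shows that $P_s|\mathbf B|^2-|\mathbf B|^2=D\cdot F$ with $F=O(b^2)$. This is $\omega$-negligible by (N3).

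Both $\log\tth$ and $P_s\log\tth$ equal $\log\Theta+O(1)$. Integrate the two identities over $r<s<1$, and use Lemma \ref{lin} and \eqref{bJ}. Outside a set of measure $Ce^{-\lambda}$ we obtain
\[
|\log\Theta(X,r)\pm V(X,r)|\le\eps J(X,r)+C_\eps(1+\lambda)\qquad(0<r\le1),
\]
with the upper sign for $\sigma$ and the lower sign for $\omega$. By Theorem \ref{main}(a), outside another such set $J\le C(\mp\log\Theta+\lambda)$, where $C$ does not depend on $\eps$. For small $\eps$, it follows that $J\le2CV+C_\eps(1+\lambda)$. Insert this in the previous display and rename $\eps$ and $\lambda$.
\end{proof}

\subsection{Examples}

\begin{proof}[Proof of Corollary \ref{weier}]
Here $L\approx|\alpha|$. The only nonzero component of $DP_s\cD f$ is a sum of sinusoids with frequencies $4^m$ and amplitudes $\sqrt2\alpha s^24^me^{-s^416^m/2}$. Therefore
\[
|DP_s\cD f|^2=\alpha^2s^4\sum_{m\ge0}16^me^{-s^416^m}+s^2\partial_tF.
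\]
We have $F=O(\alpha^2)$, because every oscillating term arising from a pair $m\le m'$ has frequency at least $\frac34\,4^{m'}$.

The first term has integral $\frac{\alpha^2}4\log_2(1/r)+O(\alpha^2)$ over $(r,1)$ with respect to $ds/s$. Lemma \ref{lln} and (N3) remain valid with $b$ replaced by the constant $L$. So for $\omega$-a.e.\ point the second term contributes at most $o(\alpha^2)\log(1/r)+O(1)$. Now apply Theorem \ref{sharp}.
\end{proof}

\begin{remark}
Neither of the relations $\sigma\ll\omega$ and $\omega\ll\sigma$ implies the other, so both estimates in Corollary \ref{graph} are needed. Take $f$ as in Corollary \ref{weier} with $\alpha\ne0$ small, so that $\omega\perp\sigma$. Given a compact $K\subset\R^n$, a Whitney extension of $f|_K$, plus or minus a multiple of a regularized distance, gives parabolic Lipschitz functions $f_-\le f\le f_+$. They agree on $K$ and are smooth off $K$, where their square functions are finite.

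If $|K|=0<\omega(K)$, the maximum principle shows that the caloric measure of $\Omega_{f_-}$ charges $K$. It thus has a singular part, although $\sigma$ is absolutely continuous with respect to it. If $\omega(K)=0<|K|$ and $K$ precedes the pole, the caloric measure of $\Omega_{f_+}$ vanishes on $K$. It is then absolutely continuous with respect to $\sigma$, while the converse fails.
\end{remark}

\end{document}
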